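# Eigenvectors and the KMS Condition

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $A$ be a countable 0–1 matrix with no zero rows. We give an elementary proof of Exel and Laca's classification of the KMS states of the Toeplitz algebra $\mathcal T_A$ and of the Cuntz–Krieger algebra $\mathcal O_A$, for the dynamics $\sigma_t(s_x)=N(x)^{it}s_x$ with arbitrary $N(x)>1$. States of finite type, states of infinite type and ground states all come from one construction. It produces a vector state and involves no passage to a limit. For irreducible $A$ a counting argument shows that there are no KMS states below the middle one of the three critical inverse temperatures. Exel and Laca obtained this last conclusion under the extra hypothesis $\inf_x N(x)>1$.

**CONTENTS**

1. Generators and relations.
2. The KMS condition.
3. Subinvariant states and the existence of KMS states.
4. States of finite and of infinite type.
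5. The critical inverse temperatures.
6. KMS states on $\mathcal O_A$.

The gauge action on a Cuntz algebra has exactly one KMS state, by a theorem of Olesen and Pedersen [**OP**] which Enomoto, Fujii and Watatani [**EFW**] carried over to finite irreducible matrices. For infinite matrices the picture is much richer. It was worked out by Exel and Laca [**EL2**], whose classification has three parts.

- The KMS$_\beta$ states of $\mathcal T_A$ correspond to the *scaling* states of a diagonal subalgebra, and also to the *subinvariant* measures on the closure of the set of columns of $A$. Each state splits into a part of *finite type* and a part of *infinite type*, and both types have explicit parameters. These are 8.2, 8.9, 9.5, 12.7 and 13.6 of [**EL2**], and Theorems 3.4 and 4.2 below.
- Three Dirichlet series determine critical values $\ddot\beta_c\le\dot\beta_c\le\beta_c$. Above $\beta_c$ all KMS states are of finite type and can be listed. For irreducible $A$, all are of infinite type below $\dot\beta_c$, and there are none below $\ddot\beta_c$. These are 9.7, 10.6 and 14.5 of [**EL2**], and are contained in Theorem 5.2 below.
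- The states that descend to $\mathcal O_A$ are singled out by an explicit system of equations. This is 17.2 of [**EL2**], and Theorem 6.1 below.

The hard step is existence. The KMS condition dictates a formula for the state, and one must show that the formula is well defined and positive. In [**EL2**] the algebra is first realized as a partial crossed product, and the state is then extended inductively along a filtration of the diagonal. Carlsen and Larsen [**CL**] treat graph algebras by means of partial crossed products as well.

The simplest earlier proof known to us is that of Laca and Neshveyev [**LN**: Theorem 2.1], which covers general Pimsner algebras and applies here through Szymański's bimodule [**Sz**]. They develop induced traces and use them to build the states of finite type on the Fock module. They reach the remaining states by perturbing the dynamics and taking a weak\* limit. For finite graphs and finite rank bimodules see [**HLRS**] and [**K**], and for a recent approach to Cuntz–Pimsner algebras through stabilization see [**MS**].

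Our existence proof (Proposition 3.3) replaces these tools by one fact: between two separable infinite dimensional Hilbert spaces there is a unitary taking any given vector to any given vector of the same length. Likewise the nonexistence theorem, which in [**EL2**] rests on Vere-Jones's theory of infinite matrices [**V**], is reduced to a geometric series (Lemma 5.1). This gives more than was known from [**EL2**: 14.5 and 15.2]. For every irreducible $A$ the outcome is as follows.

| $\beta<\dot\beta_c$ | $\dot\beta_c<\beta\le\beta_c$ | $\beta>\beta_c$ |
|:-:|:-:|:-:|
| no KMS$_\beta$ states | states of finite type exist | states exist, and all are of finite type |

Several ingredients are borrowed. Computations like those of Section 2 appear in [**EL2**], [**LN**] and [**HLRS**]. The operator $F$ and the telescoping sum of Section 4 come from [**LN**]. Our vector is modelled on the joint eigenvectors of the $s_x^*$ that define the Cuntz states of $\mathcal O_n$ (see [**BJP**]), and on the constant function in representations given by piecewise affine interval maps (compare [**GR**]). Assembling a Cuntz–Krieger family from arbitrary unitaries is a textbook device [**R**], and tensoring with the regular representation is Fell's trick. Lemma 5.1 combines Kraft's inequality for prefix codes with the sorting of paths by their returns to a letter, as in [**V**] and [**CL**], and with the idea of lowering the temperature from [**EL2**: 15.1].

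No result of these papers is used in the proofs. In particular the general theory of graded algebras in [**EL2**: Sections 1–4] is neither needed nor reproved.

## 1. Generators and relations.

**1.1. Standing Hypothesis.** We fix a nonempty countable set $\mathcal G$, a 0–1 matrix $A$ over $\mathcal G$ with no zero rows, real numbers $N(x)>1$ for $x\in\mathcal G$, and $\beta\in(0,\infty]$.

Given partial isometries $s_x$, put $q_x=s_x^*s_x$ and $p_x=s_xs_x^*$. For finite $X,Y\subseteq\mathcal G$ put

$$q(X,Y)=\prod_{x\in X}q_x\prod_{y\in Y}(1-q_y),\qquad A(X,Y,z)=\prod_{x\in X}A(x,z)\prod_{y\in Y}(1-A(y,z)).$$

The algebra $\widetilde{\mathcal T}_A$ is the universal unital $C^*$-algebra on partial isometries $s_x$, $x\in\mathcal G$, such that

- CK$_1$) the $q_x$ commute,
- CK$_2$) $s_x^*s_y=0$ for $x\ne y$,
- CK$_3$) $q_xs_y=A(x,y)s_y$,
- CK$_4^0$) $q(X,Y)=0$ whenever $A(X,Y,\cdot)\equiv0$.

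The $s_x$ alone generate a $C^*$-subalgebra $\mathcal T_A$. It is an ideal, and $\widetilde{\mathcal T}_A=\mathcal T_A+\mathbb C1$. Both algebras carry the dynamics $\sigma_t(s_x)=N(x)^{it}s_x$.

Let $\widetilde{\mathcal Q}$ be the $C^*$-algebra generated by $1$ and the $q_x$. Let $\Sigma$ be the closure in $\{0,1\}^{\mathcal G}$ of the set of columns $c_y=A(\cdot,y)$.

**1.2. Proposition.** *One has $\widetilde{\mathcal Q}=C(\Sigma)$, with $q_x$ the $x$-th coordinate function. Moreover $as_y=a(c_y)s_y$ for all $a\in\widetilde{\mathcal Q}$.*

*Proof.* Evaluation at the $q_x$ identifies the characters of $\widetilde{\mathcal Q}$ with a closed subset of $\{0,1\}^{\mathcal G}$. A point outside $\Sigma$ lies in a cylinder $\{c: c|_X=1,\ c|_Y=0\}$ containing no column. Then $q(X,Y)=0$, so the point is not a character.

Conversely, on $\ell^2$ of the set of nonempty words in $\mathcal G$, the operators $\delta_\mu\mapsto A(x,\mu_1)\delta_{x\mu}$ satisfy the relations, with $q_x\delta_\mu=A(x,\mu_1)\delta_\mu$. The vector $\delta_y$ shows that $c_y$ is a character. The last assertion follows from CK$_3$. □

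The letters $\mu,\nu,\kappa$ denote finite words in $\mathcal G$, and $e$ is the empty word. A word is *admissible* if $A(\mu_i,\mu_{i+1})=1$ for all $i$. We extend $s$ and $N$ multiplicatively to words and put

$$q_\mu=s_\mu^*s_\mu,\qquad p_\mu=s_\mu s_\mu^*,\qquad w_\mu=N(\mu)^{-\beta}.$$

For $\beta=\infty$ this means that $w_e=1$ and $w_\mu=0$ otherwise. In all cases $w_\mu<1$ for $\mu\ne e$.

**1.3. Proposition.**

(i) *If $\mu$ ends in $y$, then $q_\mu=q_y$ when $\mu$ is admissible, and $q_\mu=0$ otherwise. For every $\mu$ one has $q_{x\mu}\le q_\mu$ and $q_xs_\mu=s_\mu q_{x\mu}$.*

(ii) *$s_\nu^*s_\mu=0$ unless one of $\mu,\nu$ is a prefix of the other.*

(iii) *The elements $s_\mu as_\nu^*$, with $a\in\widetilde{\mathcal Q}$, span a dense subspace of $\widetilde{\mathcal T}_A$, and*

$$(s_\mu as_\nu^*)s_x=\begin{cases}a(c_x)s_{\mu x}&\text{if }\nu=e,\\ s_\mu aq_\nu s_\kappa^*&\text{if }\nu=x\kappa,\\ 0&\text{otherwise.}\end{cases}$$

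*Proof.* For $\mu\ne e$ we have $q_xs_\mu=A(x,\mu_1)s_\mu$, and hence $q_{x\mu}=A(x,\mu_1)q_\mu$. This gives (i). Part (ii) holds because $s_y^*q_\kappa s_x=q_\kappa(c_x)s_y^*s_x=0$ for $x\ne y$. The formula in (iii) follows from 1.2, (i) and CK$_2$. So the span contains $1$ and is stable under right multiplication by each $s_x$ and $s_x^*$, which makes it dense. □

For finite $K\subseteq\mathcal G$ consider the projection

$$f_K=q(\emptyset,K)\Big(1-\sum_{x\in K}p_x\Big).$$

Then $1-f_K\in\mathcal T_A$, and $f_Ks_x=s_xf_K=0$ for $x\in K$. So the $1-f_K$ form an approximate unit for $\mathcal T_A$. We may therefore identify the states of $\mathcal T_A$ with the states $\psi$ of $\widetilde{\mathcal T}_A$ such that $\psi(f_K)\to0$.

## 2. The KMS condition.

Polynomials in the generators and their adjoints are analytic for $\sigma$. For $\beta<\infty$, a state $\psi$ is *KMS$_\beta$* if $\psi(b'b)=\psi(b\,\sigma_{i\beta}(b'))$ for all such polynomials $b,b'$. It is *KMS$_\infty$*, or a *ground state*, if each function $z\mapsto\psi(b\,\sigma_z(b'))$ is bounded on the upper half plane. See [**BR**: Section 5.3.1] and [**Pe**: 8.12.3].

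**2.1. Lemma.** *A state $\psi$ of $\widetilde{\mathcal T}_A$ or of $\mathcal T_A$ is KMS$_\beta$ if and only if*

$$\psi(s_xb)=w_x\psi(bs_x)\quad\text{for all }x\text{ and }b.\tag{$*$}$$

*Proof.* Let $\beta<\infty$. Then $(*)$ is the KMS identity for $b'=s_x$, and its complex conjugate is the identity for $b'=s_x^*$. The polynomials $b'$ that satisfy the identity for all $b$ form an algebra, so this case is settled.

Let $\beta=\infty$. For a ground state, $\psi(s_x\sigma_z(s_x^*))=N(x)^{-iz}\psi(p_x)$ is bounded. So $\psi(p_x)=0$, and $(*)$ follows by Cauchy–Schwarz. Conversely, $(*)$ gives $\psi(bs_x^*)=0$ for all $b$. Thus $\psi(b\,\sigma_z(s_\mu as_\nu^*))$ vanishes if $\nu\neq e$. If $\nu=e$ it equals $N(\mu)^{iz}\psi(bs_\mu a)$, which is bounded. □

Condition $(*)$ for $b=1-f_{\{x\}}$ is the same as for $b=1$. Hence a state of $\mathcal T_A$ is KMS$_\beta$ exactly when its extension to $\widetilde{\mathcal T}_A$ is.

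**2.2. Proposition.** *Let $\psi$ be a state of $\widetilde{\mathcal T}_A$ and let $\rho=\psi|_{\widetilde{\mathcal Q}}$. Then $\psi$ is KMS$_\beta$ if and only if, for all words $\mu,\nu$ and all $a\in\widetilde{\mathcal Q}$,*

$$\psi(s_\mu as_\nu^*)=\begin{cases}w_\mu\,\rho(q_\mu a)&\text{if }\mu=\nu,\\0&\text{if }\mu\ne\nu.\end{cases}\tag{$\dagger$}$$

*Proof.* Assume $(*)$. Then $\psi(s_\mu as_\nu^*)=w_\mu\psi(as_\nu^*s_\mu)$, which settles the case $\mu=\nu$. If $\mu\ne\nu$ we may suppose, after taking adjoints, that $|\mu|\ge|\nu|$. By 1.3.ii and 1.2, the element $as_\nu^*s_\mu$ is then a scalar multiple of some $s_\kappa$ with $\kappa\ne e$. But $\psi(s_\kappa)=w_\kappa\psi(s_\kappa)$ and $w_\kappa<1$, so $\psi(s_\kappa)=0$.

Assume $(\dagger)$ and let $b=s_\mu as_\nu^*$. By 1.3.iii, both sides of $(*)$ vanish unless $\nu=x\mu$. In that case both equal $w_xw_\mu\rho(q_{x\mu}a)$. □

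## 3. Subinvariant states and the existence of KMS states.

We identify positive functionals on $\widetilde{\mathcal Q}$ with finite measures on $\Sigma$, and write $\varepsilon_c$ for the unit mass at $c$. For any positive measure $\rho$ on $\Sigma$ define

$$F\rho=\sum_{x\in\mathcal G}w_x\,\rho(q_x)\,\varepsilon_{c_x}.$$

Sums of nonnegative terms are allowed to be infinite, and $0\cdot\infty=0$.

**3.1. Definition.** A state $\rho$ of $\widetilde{\mathcal Q}$ is *$\beta$-subinvariant* if $F\rho\le\rho$, and *$\beta$-invariant* if $F\rho=\rho$. The *defect* of a subinvariant state is the measure $\gamma=\rho-F\rho$.

Every nonnegative continuous function on $\Sigma$ is a uniform limit of nonnegative combinations of the $q(X,Y)$. So subinvariance amounts to the inequalities

$$\sum_zA(X,Y,z)\,w_z\,\rho(q_z)\le\rho(q(X,Y)),$$

which is how it is defined in [**EL2**].

Let $\widetilde{\mathcal D}$ be the closed span of the elements $s_\mu as_\mu^*$. The product of two of them is zero unless one word is a prefix of the other, and for $\nu=\mu\kappa$ we have

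$$(s_\mu as_\mu^*)(s_\nu bs_\nu^*)=\begin{cases}s_\mu ab\,s_\mu^*&\text{if }\kappa=e,\\ a(c_{\kappa_1})\,s_\nu bs_\nu^*&\text{if }\kappa\ne e.\end{cases}\tag{3.2}$$

Taking adjoints shows that the opposite product is the same, so $\widetilde{\mathcal D}$ is a commutative $C^*$-algebra. Put $\mathcal D=\widetilde{\mathcal D}\cap\mathcal T_A$. These are the algebras called $C(\widetilde\Omega_{\mathcal T_A})$ and $C_0(\Omega_{\mathcal T_A})$ in [**EL2**]. A state $\phi$ of either one is *$\beta$-scaling* if

$$\phi(s_xds_x^*)=w_x\phi(q_xd)\quad\text{for all }x\text{ and }d.$$

The next result is the main step.

**3.3. Proposition.** *Every $\beta$-subinvariant state $\rho$ of $\widetilde{\mathcal Q}$ extends to a KMS$_\beta$ state of $\widetilde{\mathcal T}_A$.*

*Proof.* Let $\gamma$ be the defect of $\rho$. For each $x$ take a copy $H_x$ of $\ell^2(\mathbb N)$ and a vector $\xi_x\in H_x$ with $\|\xi_x\|^2=w_x\rho(q_x)$. Put

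$$H=L^2(\Sigma,\gamma)\oplus\bigoplus_xH_x,\qquad \xi=1\oplus\bigoplus_x\xi_x .$$

For $a\in C(\Sigma)$, let $\pi(a)$ act by multiplication on $L^2(\Sigma,\gamma)$ and as the scalar $a(c_x)$ on $H_x$. Since $\gamma+F\rho=\rho$, the vector $\xi$ has length one and $\langle\pi(a)\xi,\xi\rangle=\rho(a)$.

The space $\pi(q_x)H$ is separable. It is infinite dimensional because it contains $H_y$ whenever $A(x,y)=1$, and row $x$ is not zero. The vector $w_x^{1/2}\pi(q_x)\xi$ in this space has the same length as $\xi_x$. So we may choose a partial isometry $S_x$, with initial space $\pi(q_x)H$ and final space $H_x$, which takes the first vector to the second. Then

$$S_x^*\xi=S_x^*\xi_x=w_x^{1/2}\pi(q_x)\xi .$$

The $S_x$ satisfy CK$_1$ and CK$_4^0$ because $S_x^*S_x=\pi(q_x)$. They satisfy CK$_2$ because the $H_x$ are orthogonal, and CK$_3$ because $\pi(q_x)$ acts on $H_y$ as $A(x,y)$. By 1.3.i we have $S_\mu^*\pi(q_x)=\pi(q_{x\mu})S_\mu^*$ and $q_{x\mu}\le q_\mu$. Induction on $|\mu|$ therefore gives

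$$S_\mu^*\xi=w_\mu^{1/2}\pi(q_\mu)\xi .$$

Let $u$ be the left regular representation of the free group on $\mathcal G$. The operators $S_x\otimes u_x$ also satisfy the relations, so they define a representation of $\widetilde{\mathcal T}_A$. Its vector state $\psi$ at $\xi\otimes\delta_e$ is given by

$$\psi(s_\mu as_\nu^*)=\langle\pi(a)S_\nu^*\xi,\,S_\mu^*\xi\rangle\;\langle\delta_{\nu^{-1}},\delta_{\mu^{-1}}\rangle .$$

This is $w_\mu\rho(q_\mu a)$ if $\mu=\nu$, and zero otherwise. So $\psi$ extends $\rho$, and it is KMS$_\beta$ by 2.2. □

**3.4. Theorem.** *Under 1.1, restriction gives affine homeomorphisms*

$$\{\text{KMS}_\beta\text{ states of }\widetilde{\mathcal T}_A\}\to\{\beta\text{-scaling states of }\widetilde{\mathcal D}\}\to\{\beta\text{-subinvariant states of }\widetilde{\mathcal Q}\}.$$

*Under these maps the KMS$_\beta$ states of $\mathcal T_A$ correspond to the $\beta$-scaling states of $\mathcal D$, and to the $\beta$-subinvariant states whose defect is carried by $\Sigma_*=\Sigma\setminus\{0\}$. If $A$ has no zero column, the latter are exactly the $\beta$-subinvariant states of $\mathcal Q=C_0(\Sigma_*)$.*

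*Proof.* A KMS$_\beta$ state restricts to a scaling state by $(*)$. Let $\phi$ be a scaling state with restriction $\rho$. For $a\ge0$ in $\widetilde{\mathcal Q}$ and finite $K$ we have

$$\sum_{x\in K}a(c_x)p_x=a^{1/2}\Big(\sum_{x\in K}p_x\Big)a^{1/2}\le a.$$

Since $\phi(p_x)=w_x\rho(q_x)$, applying $\phi$ gives $F\rho\le\rho$. So both maps are well defined.

Iterating the scaling condition with the help of 1.3.i gives $\phi(s_\mu as_\mu^*)=w_\mu\rho(q_\mu a)$, so the second map is injective. The composite is injective by 2.2 and surjective by 3.3. Hence both maps are continuous affine bijections between weak\* compact sets, and so are homeomorphisms.

The approximate unit $1-f_K$ lies in $\mathcal D$. So $\psi$ is a state of $\mathcal T_A$, and $\phi$ is a state of $\mathcal D$, exactly when $\psi(f_K)\to0$. Every scaling state of $\mathcal D$ arises in this way, because the scaling condition for $d\in\widetilde{\mathcal D}$ is the same as for $q_xd\in\mathcal D$. As $K$ increases, the functions $a_K=q(\emptyset,K)$ decrease to the indicator of $\Sigma\setminus\Sigma_*$. By dominated convergence,

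$$\psi(f_K)=\rho(a_K)-\sum_{x\in K}w_x\rho(q_x)a_K(c_x)\longrightarrow\gamma(\Sigma\setminus\Sigma_*).$$

This proves the second assertion. If no column is zero, then $F\rho$ is carried by $\Sigma_*$, so $\gamma$ is carried by $\Sigma_*$ if and only if $\rho$ is. □

Formula $(\dagger)$ says that every KMS state factors through the conditional expectation onto $\widetilde{\mathcal D}$ used in [**EL2**: 8.2], which deletes the terms with $\mu\ne\nu$. Note also that CK$_4^0$ served only to identify the spectrum of $\widetilde{\mathcal Q}$. If that relation is dropped and $\Sigma$ denotes the new spectrum, the same proof gives 3.4 for the algebras $\widetilde{\mathcal{TO}}_A$ and $\mathcal{TO}_A$ of [**EL2**].

## 4. States of finite and of infinite type.

Given a KMS$_\beta$ state $\psi$ of $\mathcal T_A$, we keep the notation $\rho$ and $\gamma$. We write $\lambda$ for the probability measure that $\psi$ defines on the spectrum of $\widetilde{\mathcal D}$. Let $\Omega_\infty$ be the set of characters $\chi$ such that, for every $n$, one has $\chi(p_\mu)=1$ for some word $\mu$ of length $n$. The $p_\mu$ with $|\mu|=n$ are orthogonal and $p_{\mu x}\le p_\mu$, so

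$$\lambda(\Omega_\infty)=\lim_n\sum_{|\mu|=n}\psi(p_\mu)=\lim_n\sum_{|\mu|=n}w_\mu\rho(q_\mu).\tag{4.1}$$

Following [**EL2**], we say that $\psi$ is of *finite type* if this number is $0$, and of *infinite type* if it is $1$.

The *partition function* $Z(\beta)$ is the sum of $w_\mu$ over all admissible words, including $e$. Let $Z_y(\beta)$ be the sum over the admissible words ending in $y$, and $Z_{xy}(\beta)$ the sum over those that also begin with $x$. For a measure $\gamma$ on $\Sigma$ put

$$Z(\beta,\gamma)=\sum_\mu w_\mu\gamma(q_\mu)=\gamma(1)+\sum_yZ_y(\beta)\gamma(q_y).$$

**4.2. Theorem.** *Under 1.1, the following hold for the KMS$_\beta$ states of $\mathcal T_A$.*

(i) *The map $\psi\mapsto\gamma$ is an affine bijection from the states of finite type onto the measures on $\Sigma_*$ with $Z(\beta,\gamma)=1$. Its inverse is given by $\rho=\sum_{n\ge0}F^n\gamma$ and $(\dagger)$.*

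(ii) *A state $\psi$ is of infinite type if and only if $\rho$ is $\beta$-invariant. The map $\psi\mapsto(\psi(q_x))_x$ is an affine bijection from these states onto the nonnegative vectors $v$ such that*

$$\sum_yA(x,y)w_yv_y=v_x\quad\text{for all }x,\qquad\sum_xw_xv_x=1.$$

(iii) *A state of neither type is, in a unique way, a convex combination of one state of each type.*

*Proof.* Since $q_{x\mu}=A(x,\mu_1)q_\mu$ for $\mu\neq e$, induction gives $F^n\eta=\sum_{|\mu|=n}w_\mu\eta(q_\mu)\varepsilon_{c_{\mu_1}}$ for every measure $\eta$ and every $n\ge1$. Take total masses in the telescoping sum

$$\rho=\gamma+F\gamma+\dots+F^{n-1}\gamma+F^n\rho$$

and let $n\to\infty$. By 4.1 we obtain

$$1=Z(\beta,\gamma)+\lambda(\Omega_\infty).\tag{4.3}$$

(i) By 4.3, $\psi$ is of finite type exactly when $Z(\beta,\gamma)=1$. In that case the mass of $F^n\rho$ tends to zero, so $\rho=\sum_nF^n\gamma$. Conversely, if $\gamma$ is a measure on $\Sigma_*$ with $Z(\beta,\gamma)=1$, this series defines a probability measure with $\rho=\gamma+F\rho$, and 3.4 applies.

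(ii) By 4.3, $\psi$ is of infinite type exactly when $\gamma=0$. With $v_x=\rho(q_x)$, this says that $\rho=\sum_yw_yv_y\varepsilon_{c_y}$. So $v$ determines $\rho$, and evaluation at $q_x$ and at $1$ gives the stated equations. Conversely, for a solution $v$ the same formula defines a probability measure with $\rho(q_x)=v_x$. Hence $F\rho=\rho$, and 3.4 applies.

(iii) The measure $\rho_f=\sum_nF^n\gamma$ satisfies $\rho_f\le\rho$ and $\rho_f-F\rho_f=\gamma$. So $\rho-\rho_f$ is fixed by $F$, and normalizing the two pieces gives the decomposition. In any such decomposition the summand of finite type, taken with its weight, has defect $\gamma$. By (i) it equals $\rho_f$. □

To compare (i) with [**EL2**: 9.5], observe that $\gamma(a)=\lim_K\psi\big(a(1-\sum_{x\in K}p_x)\big)$. Thus $\gamma$ is the restriction of $\lambda$ to the set where all $p_x$ vanish, and this is the parameter used there.

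## 5. The critical inverse temperatures.

Removing the last letter of a word gives, for $\beta<\infty$,

$$Z_y(\beta)=w_y\Big(1+\sum_xA(x,y)Z_x(\beta)\Big)=w_y\,Z(\beta,\varepsilon_{c_y}).\tag{$\ddagger$}$$

Let $\beta_c$ be the abscissa of convergence of $Z$. The matrix $A$ is *irreducible* if for all $x$ and $y$ some admissible word begins with $x$ and ends in $y$. In that case no column is zero, and $(\ddagger)$ shows that the $Z_y(\beta)$ are either all finite or all infinite. Their common abscissa of convergence is denoted $\dot\beta_c$. The third critical value $\ddot\beta_c$ of [**EL2**] is the abscissa of the $Z_{xy}$. Since $Z_{xy}\le Z_y\le Z$, we have $\ddot\beta_c\le\dot\beta_c\le\beta_c$.

**5.1. Lemma.** *Let $\psi$ be a KMS$_\beta$ state with $\beta<\infty$. For all $y\in\mathcal G$ and $t>0$,*

$$\psi(q_y)\,Z_y(\beta+t)\le\frac1{N(y)^t-1}.$$

*Proof.* Let $W_k$ be the set of admissible words that end in $y$ and contain $y$ exactly $k$ times. No word of $W_k$ is a prefix of another, so the projections $p_\mu$, $\mu\in W_k$, are orthogonal. Therefore

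$$\psi(q_y)\sum_{\mu\in W_k}N(\mu)^{-\beta}=\sum_{\mu\in W_k}\psi(p_\mu)\le1 .$$

On $W_k$ we have $N(\mu)^{-t}\le N(y)^{-kt}$. Summing over $k$ gives $\psi(q_y)Z_y(\beta+t)\le\sum_{k\ge1}N(y)^{-kt}$. □

**5.2. Theorem.** *Assume 1.1, and in (ii) and (iii) assume that $A$ is irreducible.*

(i) *Suppose $Z(\beta)<\infty$, as is the case for $\beta>\beta_c$ and for $\beta=\infty$. Then all KMS$_\beta$ states of $\mathcal T_A$ are of finite type. They correspond bijectively to the nonzero finite measures on $\Sigma_*$, taken up to positive multiples.*

(ii) *$\mathcal T_A$ has a KMS$_\beta$ state of finite type if and only if the $Z_y(\beta)$ are finite. If they are infinite, every KMS$_\beta$ state is of infinite type.*

(iii) *$\mathcal T_A$ has no KMS$_\beta$ state for $\beta<\dot\beta_c$, and in particular none for $\beta<\ddot\beta_c$.*

*Proof.* (i) The $n$-th sum in 4.1 is at most the contribution to $Z(\beta)$ of the words of length $n$, so it tends to zero. Moreover $\gamma(1)\le Z(\beta,\gamma)\le Z(\beta)\gamma(1)$. Hence each nonzero finite measure has exactly one multiple with $Z(\beta,\gamma)=1$, and 4.2.i applies.

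(ii) By (i) we may assume $\beta<\infty$. If $Z_y(\beta)$ is finite, then so is $Z(\beta,\varepsilon_{c_y})$ by $(\ddagger)$, and a multiple of $\varepsilon_{c_y}$ gives a state of finite type. If all $Z_y(\beta)$ are infinite, then 4.3 forces $\gamma(q_y)=0$ for all $y$. Since $\gamma$ is carried by $\Sigma_*=\bigcup_y\{q_y=1\}$, it is zero.

(iii) Let $\psi$ be a KMS$_\beta$ state with $\beta<\infty$. If all $\psi(q_y)$ vanished, so would all $\psi(p_y)$, and $\psi(f_K)$ would equal $1$ for every $K$. So $\psi(q_y)>0$ for some $y$. By 5.1, $Z_y(\beta+t)$ is finite for all $t>0$, which means that $\beta\ge\dot\beta_c$. □

## 6. KMS states on $\mathcal O_A$.

Call a pair $(X,Y)$ of finite subsets of $\mathcal G$ *regular* if $A(X,Y,\cdot)$ has finite support. For such a pair put

$$g_{X,Y}=q(X,Y)-\sum_zA(X,Y,z)p_z .$$

By 1.2 this is a projection orthogonal to every $p_x$. By definition [**EL1**], $\widetilde{\mathcal O}_A$ is the quotient of $\widetilde{\mathcal T}_A$ by the ideal $J$ that these projections generate, and $\mathcal O_A$ is the image of $\mathcal T_A$. The quotient map is equivariant. So the KMS$_\beta$ states of $\mathcal O_A$ are those of $\mathcal T_A$ whose extensions to $\widetilde{\mathcal T}_A$ vanish on $J$.

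**6.1. Theorem.** *Under 1.1, the following are equivalent for a KMS$_\beta$ state $\psi$ of $\mathcal T_A$.*

(i) *$\psi$ factors through $\mathcal O_A$.*

(ii) *$\rho(q(X,Y))=\sum_zA(X,Y,z)\,w_z\,\rho(q_z)$ for every regular pair $(X,Y)$.*

(iii) *$\lambda$ is supported in the closure of $\Omega_\infty$.*

*Proof.* Condition (ii) says that $\psi(g)=0$ for every $g=g_{X,Y}$, so it follows from (i). It also follows from (iii), because $g$ is orthogonal to all $p_x$ and hence vanishes on $\Omega_\infty$.

(ii)⇒(i). Since $s_x^*g=0$ for all $x$, the ideal $J$ is the closed span of the elements $s_\mu gb$. By $(*)$ and Cauchy–Schwarz, $\psi(s_\mu gb)=w_\mu\psi(gbs_\mu)=0$.

(i)⇒(iii). Let $\chi\notin\Omega_\infty$ lie in the support of $\lambda$, and let $\mu$ be the longest word with $\chi(p_\mu)=1$. The character $a\mapsto\chi(s_\mu as_\mu^*)$ is a point $c\in\Sigma$ with $q_\mu(c)=1$. By 3.2, the pair $(\mu,c)$ determines $\chi$.

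For regular $(X,Y)$ the projection $s_\mu g_{X,Y}s_\mu^*$ is killed by $\psi$, and hence by $\chi$. This says that $q(X,Y)(c)=0$. So every cylinder around $c$ contains $c_z$ for infinitely many $z$. Choose distinct letters $z_n$ with $c_{z_n}\to c$ and $q_\mu(c_{z_n})=1$.

The words $\mu z_n$ are admissible, and they can be prolonged indefinitely because no row of $A$ is zero. By compactness there are $\chi_n\in\Omega_\infty$ with $\chi_n(p_{\mu z_n})=1$, and 3.2 gives $\chi_n(s_\mu as_\mu^*)=a(c_{z_n})$. A cluster point of the $\chi_n$ therefore sends $s_\mu as_\mu^*$ to $a(c)$ and kills every $p_{\mu z}$. So it equals $\chi$. □

In particular every state of infinite type descends to $\mathcal O_A$. When $\mathcal G$ is finite the converse holds too, since $(\emptyset,\emptyset)$ is then regular and (ii) forces $\gamma(1)=0$. The KMS$_\beta$ states of $\mathcal O_A$ then correspond to the vectors of 4.2.ii. For irreducible $A$ and constant $N$, the Perron–Frobenius theorem turns this into the results of [**OP**] and [**EFW**].

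## References

[**BJP**] O. Bratteli, P. E. T. Jorgensen and G. L. Price, *Endomorphisms of $B(H)$*, Proc. Sympos. Pure Math. **59** (1996).

[**BR**] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, 1997.

[**CL**] T. M. Carlsen and N. S. Larsen, *Partial actions and KMS states on relative graph $C^*$-algebras*, arXiv:1311.0912.

[**EFW**] M. Enomoto, M. Fujii and Y. Watatani, *KMS states for gauge action on $\mathcal O_A$*, Math. Japon. **29** (1984).

[**EL1**] R. Exel and M. Laca, *Cuntz–Krieger algebras for infinite matrices*, J. reine angew. Math. **512** (1999).

[**EL2**] R. Exel and M. Laca, *Partial dynamical systems and the KMS condition*, Comm. Math. Phys. **232** (2003); arXiv:math/0006169.

[**GR**] D. Gonçalves and D. Royer, *Perron–Frobenius operators and representations of the Cuntz–Krieger algebras for infinite matrices*, arXiv:0808.0835.

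[**HLRS**] A. an Huef, M. Laca, I. Raeburn and A. Sims, *KMS states on the $C^*$-algebras of finite graphs*, arXiv:1205.2194.

[**K**] E. T. A. Kakariadis, *Entropy theory for the parametrization of the equilibrium states of Pimsner algebras*, arXiv:1712.08795.

[**LN**] M. Laca and S. Neshveyev, *KMS states of quasi-free dynamics on Pimsner algebras*, J. Funct. Anal. **211** (2004); arXiv:math/0304435.

[**MS**] M. Mukohara and Y. Suzuki, *Stabilization theorem and symmetric structure of Cuntz–Pimsner algebras*, arXiv:2605.21128.

[**OP**] D. Olesen and G. K. Pedersen, *Some $C^*$-dynamical systems with a single KMS state*, Math. Scand. **42** (1978).

[**Pe**] G. K. Pedersen, *$C^*$-Algebras and their Automorphism Groups*, Academic Press, 1979.

[**R**] I. Raeburn, *Graph Algebras*, CBMS Regional Conference Series in Mathematics **103**, 2005.

[**Sz**] W. Szymański, *Bimodules for Cuntz–Krieger algebras of infinite matrices*, Bull. Austral. Math. Soc. **62** (2000).

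[**V**] D. Vere-Jones, *Ergodic properties of nonnegative matrices I*, Pacific J. Math. **22** (1967).
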